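\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\PE}{\mathscr P_E}
\newcommand{\W}{\mathsf W}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title[Modulation spaces and sharp window classes]
{Norm estimates for modulation spaces without normality,
and sharp window classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B$ be any solid translation invariant quasi-Banach function space
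on the phase space, and let $\omega$ be any moderate weight. We prove that
$$
\nm f{M(\omega ,\B)}\asymp \nm {V_\phi f\cdot \omega}{\B}
\asymp \nm {V_\phi f}{\W ^r(\omega ,\B)},\qquad r\in (0,\infty ].
$$
Toft, Pfeuffer and Teofanov obtained this when $\B$ is normal of order
$r_0$, $r\ge r_0$, and $\phi$ lies in a weighted $M^{r_0}$ space. We remove
the first two restrictions and enlarge the class of windows. For $M^{p,q}$
with $0<p\le 2$ and $0<q\le p'$, the windows which give equivalent
quasi-norms turn out to be exactly the non-zero elements of
$M^{p,\min (p,q)}$. We also treat pseudo-differential operators, and
coorbit spaces on locally compact groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec0}

This paper has two goals. The first is to show that the basic quasi-norm
equivalences for the modulation spaces $M(\omega ,\B)$ require no convexity
of the function space $\B$, and no lower bound on the local Lebesgue
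exponent. The second is to find out which windows may be used in these
equivalences, and to carry the results over to operators and to coorbit
spaces. Notation is explained in Section \ref{sec1}.

Modulation spaces go back to Feichtinger \cite{Fe}. One measures a
distribution $f$ by the size of its short-time Fourier transform $V_\phi f$
in a weighted function space, and asks whether
\begin{equation}\label{Eq:Intro}
\nm f{M(\omega ,\B)}\asymp \nm {V_\phi f\cdot \omega}{\B}
\asymp \nm {V_\phi f}{\W ^r(\omega ,\B)}.
\end{equation}
Here the left-hand side is defined with a Gaussian window, and
$\W ^r(\omega ,\B)$ is the Wiener amalgam space with local component $L^r$.
For Banach spaces $\B$, such results belong to the coorbit theory of
Feichtinger and Gr\"ochenig \cite{FG}. Mixed Lebesgue spaces with exponents
below one were treated by Galperin and Samarah \cite{GS}, and for general
$r$ by Toft \cite{To2}. Rauhut \cite{Ra}, and van Velthoven and
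Voigtlaender \cite{VV}, allow general quasi-Banach spaces $\B$, but take
the last expression in \eqref{Eq:Intro}, with $r=\infty$, as the
\emph{definition} of the quasi-norm.

The closest earlier result is the main theorem of Toft, Pfeuffer and
Teofanov \cite{TPT}. Suppose that $\B$ has order $r_0$, that translations
on $\B$ are bounded by $v_0$, and that $\omega$ is $v$-moderate. Their
theorem gives \eqref{Eq:Intro} for $r\in [r_0,\infty ]$ and
$\phi \in M^{r_0}_{(v_0v)}\setminus 0$, provided that $\B$ is
\emph{normal}, that is, a power of a Banach function space. Normality gives
access to Minkowski's integral inequality, and is described in \cite{TPT}
as essential. The recent paper \cite{NPTT} also works with normal spaces.
The following special case of our main result, Theorem \ref{Thm:Main},
shows that neither normality nor the condition $r\ge r_0$ is needed.

\begin{thm}\label{Thm:Intro1}
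Let $\B$ be an invariant QBF space on $\rr {2d}$ with respect to $r_0$ and
$v_0$, let $\omega$ be $v$-moderate, $r\in (0,\infty ]$ and
$\phi \in M^{r_0}_{(v_0v)}(\rr d)\setminus 0$. Then \eqref{Eq:Intro} holds
for all $f$ in $M^\infty _{(1/(v_0v))}(\rr d)$, which contains
$M(\omega ,\B)$. If $\phi \in \Sigma _1(\rr d)$, then it holds for all
$f\in \Sigma _1'(\rr d)$.
\end{thm}

Infinite values are allowed in \eqref{Eq:Intro}, so the theorem also
characterizes membership in $M(\omega ,\B)$. Two examples in Appendix
\ref{App} clarify its scope. The first is a space $M(1,\B)$ which cannot be
obtained from any normal space. The second shows that, for windows in
$M^{r_0}$, some a priori condition on $f$ is unavoidable. Table
\ref{Table} compares the results.

\begin{table}[h]
\caption{Assumptions under which \eqref{Eq:Intro} has been obtained.}
\label{Table}
\begin{tabular}{l|lll}
 & $\B$ & $r$ & windows\\
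\hline
\cite{FG} & Banach & $\infty$ & weighted $M^1$\\
\cite{GS} & $L^{p,q}$ & $\infty$ & extra conditions\\
\cite{To2} & mixed Lebesgue & $(0,\infty ]$ & extra conditions\\
\cite{TPT} & normal & $(0,\infty ]$ & Gaussian\\
\cite{TPT} & normal & $[r_0,\infty ]$ & $M^{r_0}_{(v_0v)}$\\
Theorem \ref{Thm:Main} & arbitrary & $(0,\infty ]$ &
a class containing $M^{r_0}_{(v_0v)}$
\end{tabular}
\end{table}

The window class in Theorem \ref{Thm:Main} is adapted to the pair
$(\omega ,\B)$. In Section \ref{sec4} we show that it is optimal for a
large part of the classical scale, including all $M^{p,q}$ with $p\le 1$.
Throughout, $p'$ is the conjugate exponent, with $p'=\infty$ when $p\le 1$.

\begin{thm}\label{Thm:Intro2}
Let $0<p\le 2$, $0<q\le p'$ and $\phi \in \Sigma _1'(\rr d)\setminus 0$.
Then $f\mapsto \nm {V_\phi f}{L^{p,q}}$ is an equivalent quasi-norm on
$M^{p,q}(\rr d)$, if and only if $\phi \in M^{p,\min (p,q)}(\rr d)$.
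\end{thm}

For example, if $q<p\le 1$, then \cite{TPT} permits windows in $M^q$,
whereas the exact class is $M^{p,q}$. We do not determine the exact class
when $p>2$ or $q>p'$. In the same section we prove that, for $p\le 1$ and
$f,\phi \in L^2\setminus 0$, the single condition $V_\phi f\in L^p$ forces
both $f$ and $\phi$ into $M^p$.

In Section \ref{sec5} we remove normality from the continuity theorem for
pseudo-differential operators in \cite{TPT}. In Section \ref{sec6} we show
that the second equivalence in \eqref{Eq:Intro}, with $r=\infty$, holds on
every second countable locally compact group. Thus quasi-Banach coorbit
spaces can be defined without amalgam spaces.

Several ingredients come from earlier work. The combination of H\"older's
inequality with absorption is used in \cite{TPT}. Oscillation estimates are
a standard tool of coorbit theory \cite{FG,Gr1}. The comparison of suprema
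over cubes with infima over small subcubes is modelled on Frazier and
Jawerth \cite{FJ}. We combine these ideas in pointwise inequalities, which
we iterate before taking any quasi-norm. Only countable sums of translates
then occur, and these are under control in every quasi-Banach function
space.

\section{Preliminaries}\label{sec1}

This section fixes notation and lists the standard facts that we use; see
\cite{Gr2} and the preliminaries of \cite{TPT}. We write $A\lesssim B$ if
$A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.
The quasi-norm of a space is given the value $\infty$ outside that space.

\subsection{Weight functions}
A weight is a positive measurable function $\omega$ such that $\omega$ and
$1/\omega$ are locally bounded. The letters $v$ and $v_0$ denote
\emph{submultiplicative} weights, that is, even weights with
$v(X+Y)\le v(X)v(Y)$. They satisfy $1\le v\lesssim e^{c|\cdot |}$ for some
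$c>0$. If the last bound holds for every $c>0$, then $v$ is a \emph{GRS
weight}. A weight $\omega$ is \emph{$v$-moderate} if
$\omega (X+Y)\lesssim \omega (X)v(Y)$, and $\PE$ is the set of weights which
are $v$-moderate for some $v$.

\subsection{Gelfand-Shilov spaces and the short-time Fourier transform}
The Gelfand-Shilov space $\Sigma _1(\rr d)$ consists of the Schwartz
functions $f$ with $|f|+|\widehat f|\lesssim e^{-c|\cdot |}$ for every
$c>0$. Its dual is $\Sigma _1'(\rr d)$. For $X=(x,\xi )\in \rr {2d}$ put
$$
\rho (X)\phi =e^{i\langle \cdot ,\xi \rangle}\phi (\cdot -x),\qquad
V_\phi f(X)=(2\pi )^{-d/2}(f,\rho (X)\phi ).
$$
The map $(f,\phi )\mapsto V_\phi f$ sends $\Sigma _1\times \Sigma _1$ to
$\Sigma _1(\rr {2d})$, and extends continuously to a map from
$\Sigma _1'\times \Sigma _1'$ to $\Sigma _1'(\rr {2d})$. The same holds for
$\mathscr S$ and $\mathscr S'$. Moyal's identity reads
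\begin{equation}\label{Eq:Moyal}
(V_\phi f,V_\psi g)=(f,g)\overline {(\phi ,\psi )},\qquad
f,\phi \in \Sigma _1',\quad g,\psi \in \Sigma _1 .
\end{equation}
In particular, $V_\phi$ is injective when $\phi \neq 0$. With $Y=(y,\eta )$,
$Z=(z,\zeta )$ and
$\sigma (Y,Z)=\langle z,\eta \rangle -\langle y,\zeta \rangle$, we have
\begin{equation}\label{Eq:Cov}
V_{\rho (Y)\phi}(\rho (Y)f)(Z)=e^{i\sigma (Y,Z)}V_\phi f(Z).
\end{equation}

Let $\phi _0(x)=\pi ^{-d/4}e^{-|x|^2/2}$. Then
$|V_{\phi _0}\phi _0(X)|=(2\pi )^{-d/2}e^{-|X|^2/4}$. If $f\in \Sigma _1'$,
then $V_{\phi _0}f$ is smooth and $|V_{\phi _0}f|\lesssim e^{c|\cdot |}$ for
some $c$. If $f\in \Sigma _1$, then this bound holds for every real $c$.

We say that an element of $\Sigma _1'(\rr {2d})$ \emph{is a function} if it
is given by a measurable $F$ with $Fe^{-c|\cdot |}\in L^1$ for some $c$.
Such an $F$ is unique up to null sets.

\subsection{Invariant quasi-Banach function spaces}

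\begin{defn}
Let $r_0\in (0,1]$. A quasi-Banach space $\B$ of measurable functions on
$\rr {2d}$ is an \emph{invariant QBF space} with respect to $r_0$ and $v_0$
if it contains the characteristic functions of all cubes, and
\begin{enumerate}
\item $\nm {F+G}\B ^{r_0}\le \nm F\B ^{r_0}+\nm G\B ^{r_0}$;
\item $\nm F\B \le \nm G\B$ when $F$ is measurable and $|F|\le |G|$ a.e.;
\item $\nm {F(\cdot -X)}\B \lesssim v_0(X)\nm F\B$.
\end{enumerate}
It is \emph{normal} if, in addition,
$\nm F\B =\nm {\, |F|^{r_0}}{\B _0}^{1/r_0}$ for an invariant Banach
function space $\B _0$.
\end{defn}

In \cite{TPT} a constant is allowed in (2). It disappears on passing to the
equivalent quasi-norm $\sup _{|G|\le |F|}\nm G\B$, which still satisfies
(1) and (3).

\subsection{Wiener amalgam spaces and modulation spaces}
Let $\omega \in \PE (\rr {2d})$ and $Q=[-\frac 12,\frac 12]^{2d}$. The
sequence space $E=E(\omega ,\B)$ on $\zz {2d}$ is defined by
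$$
\nm cE=\Big \Vert \sum _jc(j)\omega (j)\chi _{j+Q}\Big \Vert _\B .
$$
In the mixed space $L^{p,q}$ one first takes the $L^p$ quasi-norm in $x$,
and then the $L^q$ quasi-norm in $\xi$. For $r_1,r_2\in (0,\infty ]$ put
$$
\nm F{\W ^{r_1,r_2}(\omega ,\B)}
=\big \Vert \{ \nm F{L^{r_1,r_2}(j+Q)}\} _j\big \Vert _E,
\qquad \W ^r=\W ^{r,r}.
$$
Since $\omega$ is moderate and $\B$ is invariant, this is equivalent to the
quasi-norm in \cite{TPT}. The \emph{modulation space} $M(\omega ,\B)$ is the
set of $f\in \Sigma _1'(\rr d)$ for which
$$
\nm f{M(\omega ,\B)}=\nm {V_{\phi _0}f\cdot \omega}\B
$$
is finite. We write $M^{p,q}_{(\omega )}=M(\omega ,L^{p,q})$ and
$M^p_{(\omega )}=M^{p,p}_{(\omega )}$. Weighted Lebesgue quasi-norms are
$\nm F{L^p_{(\omega )}}=\nm {F\omega}{L^p}$, and similarly for sequences.
The weight is omitted when it equals $1$.

\section{Some properties of invariant QBF spaces}\label{sec2}

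Here we prove three lemmas which together replace Minkowski's integral
inequality. Throughout the section, $\B$ is an invariant QBF space with
respect to $r_0$ and $v_0$, $\omega$ is $v$-moderate, and
$E=E(\omega ,\B)$.

\begin{lemma}\label{Lem:Basic}
The following statements hold.
\begin{enumerate}
\item If $F_n\ge 0$, then
$\nm {\sum _nF_n}\B ^{r_0}\le \sum _n\nm {F_n}\B ^{r_0}$. The same is true
in $E$.
\item $|c(j)|\omega (j)\lesssim v_0(j)\nm cE$. In particular, elements of
$E$ grow at most exponentially, and convergence in $E$ implies pointwise
convergence.
\item $\nm {k*c}E\lesssim \nm k{\ell ^{r_0}_{(v_0v)}}\nm cE$ when
$k,c\ge 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may assume that the right-hand side is finite. The partial sums
$S_n$ then converge in $\B$ to some $S$ with
$\nm S\B ^{r_0}\le \sum _n\nm {F_n}\B ^{r_0}$. For $m\ge n$ we have
$(S_n-|S|)_+\le |S_m-S|$. Letting $m\to \infty$ gives $S_n\le |S|$ a.e.
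Hence $\sum _nF_n\le |S|$ a.e., and (1) follows.

For (2), combine $|c(j)|\omega (j)\nm {\chi _{j+Q}}\B \le \nm cE$ with
$\nm {\chi _Q}\B \lesssim v_0(j)\nm {\chi _{j+Q}}\B$. For (3), apply (1) to
$\sum _lk(l)c(\cdot -l)$ and use
$\nm {c(\cdot -l)}E\lesssim v_0(l)v(l)\nm cE$.
\end{proof}

Divide $Q$ into $N^{2d}$ cubes $I$ of side $1/N$. For measurable $F$ put
\begin{equation}\label{Eq:Local}
\beta _r(j)=\nm F{L^r(j+Q)},\qquad
m_N(j)=\max _I\ \operatorname*{ess\,inf}_{j+I}|F|.
\end{equation}
Note that $\beta _r$ increases with $r$.

\begin{lemma}\label{Lem:Inf}
There are constants $C_N$ and $C$, independent of $F$, such that
$$
C_N^{-1}\nm {m_N}E\le \nm {F\omega}\B \le C\nm {\beta _\infty}E .
$$
\end{lemma}

\begin{proof}
The second inequality follows from solidity, because
$\omega \asymp \omega (j)$ on $j+Q$. For the first, fix $I$, let $c_I(j)$ be
the essential infimum of $|F|$ on $j+I$, and put
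$H_I=\sum _jc_I(j)\omega (j)\chi _{j+I}$. Then $H_I\lesssim |F|\omega$ a.e.
Moreover, $\sum _jc_I(j)\omega (j)\chi _{j+Q}$ is a.e. the sum of $N^{2d}$
translates of $H_I$, by vectors in $2Q$. Hence $\nm {c_I}E$ is at most a
constant, depending on $N$, times $\nm {F\omega}\B$. Now use
$m_N\le \sum _Ic_I$.
\end{proof}

The next lemma lets us absorb a term which is not known to have finite
quasi-norm in $E$.

\begin{lemma}\label{Lem:Absorb}
Let $E_1=E(\omega _1,\B _1)$ be a second space of the same kind. Let $T$ be
an order preserving and subadditive map on $[0,\infty ]$-valued sequences,
with $\nm {Tc}E\le \frac 12\nm cE$ and
$\nm {Tc}{E_1}\le \frac 12\nm c{E_1}$. If $0\le a\in E_1$, $h\ge 0$ and
$a\le h+Ta$, then
$$
\nm aE\le (1-2^{-r_0})^{-1/r_0}\nm hE .
$$
\end{lemma}

\begin{proof}
By induction, $a\le \sum _{n<N}T^nh+T^Na$. The last term tends to zero in
$E_1$, and therefore pointwise. Hence $a\le \sum _{n\ge 0}T^nh$, and Lemma
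\ref{Lem:Basic} (1) applies.
\end{proof}

\section{Equivalence of norms for general invariant QBF spaces}\label{sec3}

We now introduce our window classes and prove the main theorem. For
$f,\phi \in \Sigma _1'(\rr d)$ put
$$
a_f(j)=\sup _{j+Q}|V_{\phi _0}f|,\qquad b_\phi (j)=a_\phi (-j),
\qquad j\in \zz {2d}.
$$
For non-negative sequences $k,c$ and $s\in [1,2]$ put
$$
k*_sc=(k^s*c^s)^{1/s},\qquad
[k]_{E,s}=\sup \{ \nm {k*_sc}E\, ;\, c\ge 0,\ \nm cE\le 1\} .
$$
The expression $k*_sc$ is subadditive in each factor, and is at most $k*c$.
By Lemma \ref{Lem:Basic} (3),
\begin{equation}\label{Eq:Bracket}
[k]_{E,s}\le [k]_{E,1}\lesssim \nm k{\ell ^{r_0}_{(v_0v)}}.
\end{equation}

\begin{defn}\label{Def:Adm}
Let $s\in [1,2]$. A window $\phi \in \Sigma _1'(\rr d)\setminus 0$ is
\emph{$s$-admissible} for $(\omega ,\B)$ if
$$
\lim _{R\to \infty}[\, b_\phi \chi _{\{ |j|>R\} }]_{E(\omega ,\B),s}=0 .
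$$
We let $\D _s(\phi )$ be the union of the spaces $M(\omega _1,\B _1)$, over
all pairs $(\omega _1,\B _1)$ for which $\phi$ is $s$-admissible.
\end{defn}

By \eqref{Eq:Bracket} and subadditivity, an $s$-admissible window satisfies
$[b_\phi ]_{E,s}<\infty$.

\begin{thm}\label{Thm:Main}
Let $\B$ be an invariant QBF space on $\rr {2d}$ with respect to $r_0$ and
$v_0$, let $\omega$ be $v$-moderate, and let $s\in [1,2]$.
\begin{enumerate}
\item If $\phi$ is $s$-admissible for $(\omega ,\B)$ and
$r_1,r_2\in (0,s']$, then $V_\phi f$ is a function for every
$f\in \D _s(\phi )$, and
$$
\nm f{M(\omega ,\B)}\asymp \nm {V_\phi f}{\W ^{r_1,r_2}(\omega ,\B)},
\qquad f\in \D _s(\phi ).
$$
\item If $\phi$ is $1$-admissible for $(\omega ,\B)$ and
$r_1,r_2\in (0,\infty ]$, then
$$
\nm f{M(\omega ,\B)}\asymp \nm {V_\phi f\cdot \omega}\B
\asymp \nm {V_\phi f}{\W ^{r_1,r_2}(\omega ,\B)},
\qquad f\in \D _1(\phi ).
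$$
\item Every $\phi \in M^{r_0}_{(v_0v)}\setminus 0$ is $1$-admissible for
$(\omega ,\B)$. If $w$ is submultiplicative and
$\phi \in M^1_{(w)}\setminus 0$, then
$M^\infty _{(1/w)}\subseteq \D _1(\phi )$. If
$\phi \in \Sigma _1\setminus 0$, then $\D _1(\phi )=\Sigma _1'$.
\end{enumerate}
\end{thm}

The proof rests on three local estimates. All of them come from the
well-known formula for the Fourier transform of a product of two short-time
Fourier transforms (see e.g. \cite{CG}). Put $\gamma (j)=e^{-|j|^2/8}$.

\begin{lemma}\label{Lem:Local}
Let $f,\phi \in \Sigma _1'(\rr d)$ and $F=V_\phi f$, and use the notation
\eqref{Eq:Local}. The following holds with a constant $C$ depending only
on $d$.
\begin{enumerate}
\item If $F$ is a function, then
\begin{equation}\label{Eq:L}
a_f(j+k)\, a_\phi (k)\le C(\gamma *\beta _1)(j),\qquad j,k\in \zz {2d}.
\end{equation}
\item If $s\in [1,2]$ and $b_\phi *_sa_f$ grows at most exponentially, then
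$F$ is a function, and
\begin{equation}\label{Eq:U}
\beta _{s'}\le C\, b_\phi *_sa_f .
\end{equation}
\item If the hypothesis of {\rm (2)} holds with $s=1$, then $F$ is
continuous, and for every $N\ge 1$,
\begin{equation}\label{Eq:O}
\beta _\infty \le C(m_N+b_{\phi ,N}*a_f),\qquad
b_{\phi ,N}(k)=\min \Big (1,\frac {1+|k|}N\Big )b_\phi (k).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi _X=V_{\phi _0}(\rho (X)\phi _0)$. Then
$\Psi _X(Z)=e^{-i\langle x,\zeta -\xi \rangle}\Psi _0(Z-X)$, so that
$|\Psi _X(Z)|=(2\pi )^{-d/2}e^{-|Z-X|^2/4}$. Put
$$
K_X(Y)=(F,e^{i\sigma (Y,\cdot )}\Psi _X).
$$
Up to a constant factor and a rotation of the variable, $K_X$ is the
Fourier transform of $G_X=F\overline {\Psi _X}\in \Sigma _1'(\rr {2d})$. By
\eqref{Eq:Cov} and \eqref{Eq:Moyal},
$$
K_X(Y)=(f,\rho (Y)\rho (X)\phi _0)\overline {(\phi ,\rho (Y)\phi _0)},
$$
and hence
\begin{equation}\label{Eq:K}
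|K_X(Y)|=(2\pi )^d|V_{\phi _0}f(X+Y)|\, |V_{\phi _0}\phi (Y)|.
\end{equation}

(1) If $Y\in k+Q$ and $X+Y\in j+k+Q$, then $X\in j+2Q$. Therefore
$$
|K_X(Y)|\le \int |F|\, |\Psi _X|\, dZ\lesssim (\gamma *\beta _1)(j),
$$
and \eqref{Eq:L} follows from \eqref{Eq:K}.

(2) Splitting the $Y$-integral into the cubes $k+Q$, we get from
\eqref{Eq:K} that
$$
\nm {K_j}{L^s}\le (2\pi )^d(b_\phi *_sa_f)(j),\qquad j\in \zz {2d}.
$$
For general $X$, the norm $\nm {K_X}{L^s}$ is bounded by a finite sum of
such terms. By the Hausdorff-Young inequality, $G_X\in L^{s'}$ for every
$X$, and $\nm {G_j}{L^{s'}}\lesssim (b_\phi *_sa_f)(j)$.

Since $G_X\overline {\Psi _0}=G_0\overline {\Psi _X}$, the measurable
function $F_1=G_X/\overline {\Psi _X}$ does not depend on $X$. As
$|\Psi _j|\asymp 1$ on $j+Q$, the estimate \eqref{Eq:U} holds for $F_1$. By
the growth assumption, $F_1$ defines an element of $\Sigma _1'$, and
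$(F-F_1)\overline {\Psi _X}=0$ for all $X$. This means that
$V_{\Psi _0}(F-F_1)=0$. Thus $F=F_1$.

(3) Now $K_j\in L^1$, and
$$
G_j(Z)=(2\pi )^{-2d}\int K_j(Y)e^{i\sigma (Y,Z)}\, dY.
$$
In particular $F$ is continuous. Let $Z$ and $Z'$ lie in the same cube
$j+I$ of side $1/N$. For $Y\in k+Q$ we have
$$
|e^{i\sigma (Y,Z)}-e^{i\sigma (Y,Z')}|\lesssim \min (1,(1+|k|)/N).
$$
By \eqref{Eq:K}, $|G_j(Z)-G_j(Z')|\lesssim (b_{\phi ,N}*a_f)(j)$. Since
$|F|\asymp |G_j|$ on $j+Q$, it follows that
$$
|F(Z)|\lesssim |F(Z')|+(b_{\phi ,N}*a_f)(j).
$$
Take the infimum over $Z'$, and then the supremum over $Z$ and $I$.
\end{proof}

We first prove the equivalences with $\nm {a_f}E$ in place of the
modulation space quasi-norm.

\begin{prop}\label{Prop:Main}
Let $\phi$ be $s$-admissible for both $(\omega ,\B)$ and
$(\omega _1,\B _1)$, and let $E$ and $E_1$ be the corresponding sequence
spaces. Suppose that $f\in \Sigma _1'(\rr d)$ and $a_f\in E_1$. Then
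$F=V_\phi f$ is a function, and
$$
\nm {a_f}E\asymp \nm {\beta _r}E,\qquad r\in (0,s'].
$$
If $s=1$, then also $\nm {a_f}E\asymp \nm {F\omega}\B$. The constants do not
depend on $f$ or on $(\omega _1,\B _1)$.
\end{prop}

\begin{proof}
Write $a=a_f$ and $b=b_\phi$. Since $b*_sa\in E_1$, this sequence grows at
most exponentially, and Lemma \ref{Lem:Local} applies. By \eqref{Eq:U},
$$
\nm {\beta _r}E\le \nm {\beta _{s'}}E\le C[b]_{E,s}\nm aE .
$$
If $s=1$, then Lemma \ref{Lem:Inf} also gives
$\nm {F\omega}\B \lesssim \nm aE$.

For the opposite estimates, fix $k$ with $a_\phi (k)>0$. Then \eqref{Eq:L}
gives
\begin{equation}\label{Eq:L2}
a\le \gamma _\phi *\beta _1,\qquad
\gamma _\phi =Ca_\phi (k)^{-1}\gamma (\cdot -k).
\end{equation}
Convolution with $\gamma _\phi$ is bounded on $E$ and on $E_1$, by Lemma
\ref{Lem:Basic} (3).

To bound $\nm aE$ by $\nm {\beta _r}E$, we may assume that $r<1$. Let
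$\theta =r/(2-r)$ and $\ep >0$. The inequalities of H\"older and Young, and
\eqref{Eq:U}, give
$$
\beta _1\le \beta _r^\theta \beta _2^{1-\theta}
\le C_\ep \beta _r+\ep \, b*_sa .
$$
By \eqref{Eq:L2}, $a\le h+Ta$, where
$$
h=C_\ep \gamma _\phi *\beta _r,\qquad Tc=\ep \, \gamma _\phi *(b*_sc).
$$
For small $\ep$, Lemma \ref{Lem:Absorb} applies and gives
$\nm aE\lesssim \nm {\beta _r}E$.

Next let $s=1$. By \eqref{Eq:L2}, \eqref{Eq:O} and
$\beta _1\le \beta _\infty$, we have $a\le h+Ta$, where now
$$
h=C\gamma _\phi *m_N,\qquad Tc=C\gamma _\phi *(b_{\phi ,N}*c).
$$
For every $R>0$,
$$
b_{\phi ,N}\le \frac {1+R}N\, b+b\chi _{\{ |j|>R\} }.
$$
Hence $[b_{\phi ,N}]_{E,1}$ and $[b_{\phi ,N}]_{E_1,1}$ tend to zero as
$N\to \infty$. For large $N$, Lemmas \ref{Lem:Absorb} and \ref{Lem:Inf} give
$$
\nm aE\lesssim \nm {m_N}E\lesssim \nm {F\omega}\B .
$$

So far $\ep$ and $N$ depend on $E_1$. However, if $\nm {\beta _r}E$
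(respectively $\nm {F\omega}\B$) is finite, then we have shown that
$a\in E$. Repeating the argument with $E_1=E$ gives constants which are
independent of $E_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By \eqref{Eq:Bracket}, every $\phi \in \Sigma _1\setminus 0$ is
$1$-admissible for all pairs. For every $f\in \Sigma _1'$ there is a $c$
such that $a_f\in E(e^{-c|\cdot |},L^\infty )$. Proposition
\ref{Prop:Main} with $\phi =\phi _0$ therefore shows that, for every pair
$(\omega ,\B)$,
\begin{equation}\label{Eq:Gauss}
\nm f{M(\omega ,\B)}\asymp \nm {a_f}{E(\omega ,\B)},
\qquad f\in \Sigma _1'(\rr d).
\end{equation}
Assertions (1) and (2) follow from \eqref{Eq:Gauss}, Proposition
\ref{Prop:Main} and
$$
\beta _{\min (r_1,r_2)}(j)\le \nm F{L^{r_1,r_2}(j+Q)}
\le \beta _{\max (r_1,r_2)}(j).
$$

If $\phi \in M^{r_0}_{(v_0v)}\setminus 0$, then
$b_\phi \in \ell ^{r_0}_{(v_0v)}$ by \eqref{Eq:Gauss}, so $\phi$ is
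$1$-admissible by \eqref{Eq:Bracket}. This is the first statement in (3).
Applied to the pair $(1/w,L^\infty )$, it gives the second. The third
follows from the first two sentences of the proof.
\end{proof}

Theorem \ref{Thm:Intro1} follows by taking $w=v_0v$. Indeed,
\eqref{Eq:Gauss} and Lemma \ref{Lem:Basic} (2) give
$M^{r_0}_{(w)}\subseteq M^1_{(w)}$ and
\begin{equation}\label{Eq:Emb}
M(\omega ,\B)\subseteq M^\infty _{(\omega /v_0)}
\subseteq M^\infty _{(1/w)}.
\end{equation}

\begin{rem}\label{Rem:Apriori}
The condition $f\in \D _s(\phi )$ holds automatically on $M(\omega ,\B)$.
It matters only when membership is to be deduced from the size of
$V_\phi f$. If $r_1,r_2\ge 1$, then \eqref{Eq:L2} gives
$\nm f{M(\omega ,\B)}\lesssim \nm {V_\phi f}{\W ^{r_1,r_2}(\omega ,\B)}$
whenever $V_\phi f$ is a function. The same then holds for
$\nm {V_\phi f\cdot \omega}\B$ if $\B \hookrightarrow \W ^1(1,\B)$.

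Below exponent one the condition cannot simply be dropped. By Proposition
\ref{Prop:Counter}, the implication $V_\phi f\in L^p\Rightarrow f\in M^p$
fails for some $\phi \in M^p\setminus 0$ and $f\in \mathscr S'$ when $p<1$.
The main theorem of \cite{TPT} should therefore also be read with such a
condition when $r_0<1$. In its proof, a term is absorbed which needs to be
finite.
\end{rem}

\begin{rem}
It is asked in \cite{TPT} whether
$$
\nm \phi{M^{r_0}_{(v_0v)}}\nm {V_{\phi _0}f}{\W ^r(\omega ,\B)}
\le C\nm {V_\phi f}{\W ^r(\omega ,\B)}
$$
holds with $C$ independent of $\phi$. In general it does not. For
$\B =L^2$, $r=2$, $r_0=1$ and trivial weights, Moyal's identity would give
$\nm \phi{M^1}\lesssim \nm \phi{L^2}$.
\end{rem}

\section{Sharp window classes for classical modulation spaces}\label{sec4}

In this section we specialize to mixed Lebesgue spaces, where our
conditions on the window can be matched by necessary ones.

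\subsection{The exact window class}
We begin with an explicit criterion for admissibility.

\begin{lemma}\label{Lem:Leb}
Let $p,q\in (0,\infty ]$, $s\in [1,2]$, $p_0=\min (s,p)$ and
$q_0=\min (s,p,q)$, and let $\omega$ be $v$-moderate. Then every
$\phi \in M^{p_0,q_0}_{(v)}\setminus 0$ is $s$-admissible for
$(\omega ,L^{p,q})$.
\end{lemma}

\begin{proof}
We have $(k*_sc)\omega \lesssim ((kv)^{p_0}*(c\omega )^{p_0})^{1/p_0}$. Use
$\ell ^1*\ell ^{p/p_0}\subseteq \ell ^{p/p_0}$ in the first variable. In the
second, use $\ell ^{q_0/p_0}*\ell ^{q/p_0}\subseteq \ell ^{q/p_0}$, which
holds because $q_0/p_0=\min (1,q/p_0)$. This gives
$[k]_{E,s}\lesssim \nm k{\ell ^{p_0,q_0}_{(v)}}$. By \eqref{Eq:Gauss},
$b_\phi \in \ell ^{p_0,q_0}_{(v)}$, and its tails tend to zero since
$p_0,q_0<\infty$.
\end{proof}

The next result contains Theorem \ref{Thm:Intro2}.

\begin{thm}\label{Thm:Sharp}
Let $0<p\le 2$, $0<q\le p'$ and $\phi \in \Sigma _1'(\rr d)\setminus 0$.
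These conditions are equivalent:
\begin{enumerate}
\item $\phi \in M^{p,\min (p,q)}(\rr d)$;
\item for $f\in M^{p,q}(\rr d)$, $V_\phi f$ is a function and
$\nm {V_\phi f}{L^{p,q}}\asymp \nm f{M^{p,q}}$;
\item $\nm {V_\phi f}{L^{p,q}}\lesssim \nm f{M^{p,q}}$ for
$f\in \Sigma _1(\rr d)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $s=\max (1,p)$. By Lemma \ref{Lem:Leb}, $\phi$ is
$s$-admissible for $(1,L^{p,q})$. The inequalities of H\"older and
Minkowski give
$$
\nm F{\W ^{\min (p,q)}(1,L^{p,q})}\le \nm F{L^{p,q}}
\le \nm F{\W ^{\max (p,q)}(1,L^{p,q})}.
$$
Since $\max (p,q)\le s'$, Theorem \ref{Thm:Main} (1) gives (2). Clearly (2)
implies (3).

Assume (3), and let $\Phi =V_\phi \phi _0$. Then $\Phi \in L^{p,q}$ and
$|\Phi (X)|=|V_{\phi _0}\phi (-X)|$. This proves (1) when $q\le p$.

Now let $p<q$. We must show that
$H(\xi )=\nm {\Phi (\cdot ,\xi )}{L^p}^p$, which is finite a.e., is
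integrable. Put
$$
J=\zz d\cap [-N,N]^d,\qquad f_L=\sum _{\iota \in J}\rho (L\iota ,\iota )\phi _0 .
$$
With $\mu =\min (1,p)$ we have
$$
\nm {V_{\phi _0}f_L(\cdot ,\xi )}{L^p}^\mu
\lesssim \sum _{\iota \in J}e^{-\mu |\xi -\iota |^2/4}
\lesssim e^{-\mu \operatorname{dist}(\xi ,J)^2/8}.
$$
Hence $\nm {f_L}{M^{p,q}}\lesssim N^{d/q}$, uniformly in $L$.

The terms of $V_\phi f_L(\cdot ,\xi )$ have moduli
$|\Phi (\cdot -L\iota ,\xi -\iota )|$. For a.e. $\xi$, these are finitely
many fixed $L^p$ functions which move apart as $L\to \infty$. Truncating
them to compact sets, we see that
$$
\lim _{L\to \infty}\nm {V_\phi f_L(\cdot ,\xi )}{L^p}^p
=\sum _{\iota \in J}H(\xi -\iota ).
$$
By Fatou's lemma and (3), the $L^{q/p}$ norm of the last sum is
$\lesssim N^{dp/q}$. H\"older's inequality now gives
$$
N^d\int _{[-N,N]^d}H\, d\xi
\le \int _{[-2N,2N]^d}\sum _{\iota \in J}H(\xi -\iota )\, d\xi
\lesssim N^{d(1-p/q)}N^{dp/q}=N^d .
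$$
Letting $N\to \infty$ we obtain $H\in L^1$, that is, $\phi \in M^p$.
\end{proof}

\begin{rem}
For $p,q\ge 1$, windows in $M^{\min (p,p',q,q')}$ are permitted in
\cite[Proposition 3.1]{To1}. This gives (1)$\Rightarrow$(2) when
$1\le p\le q\le p'$. Related sharp upper bounds for $V_\phi f$ are found in
\cite{CN}. Windows, including operator windows, which work for all Banach
spaces $M^{p,q}_{(\omega )}$ simultaneously are characterized in \cite{GZ}.
\end{rem}

\subsection{Windows which are only square integrable}
For $p\le 1$, no quantitative assumption on the window is needed in order
to detect membership in $M^p$. The case $p=1$ of the next theorem is
classical (see \cite[Section 12.1]{Gr2}).

\begin{thm}\label{Thm:Both}
Let $0<p\le 1$, let $v$ be a submultiplicative GRS weight, and let
$f,\phi \in L^2(\rr d)\setminus 0$. Then $V_\phi f\in L^p_{(v)}$, if and
only if both $f$ and $\phi$ belong to $M^p_{(v)}$.
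\end{thm}

\begin{proof}
The ``if'' part is contained in Theorem \ref{Thm:Main}. Suppose that
$F=V_\phi f\in L^p_{(v)}$. Since $F$ is bounded, $F\in L^1$. Use
\eqref{Eq:L} twice, first with $k$ fixed and $a_\phi (k)>0$, and then with
$j+k$ fixed and $a_f(j+k)>0$. This gives
$$
u:=a_f+b_\phi \le \gamma _1*\beta _1,
$$
where $\gamma _1$ is a positive combination of two translates of $\gamma$.
In particular $u\in \ell ^1$. By \eqref{Eq:Gauss}, it suffices to show that
$u\in \ell ^p_{(v)}$.

Let $A=\max (\nm u{\ell ^1},\nm {\gamma _1}{\ell ^1})$, and fix $\ep >0$
with $4\ep A^2<1$. By \eqref{Eq:U}, $\beta _\infty \le Cu*u$, so that
$$
\beta _1\le \beta _p^p\beta _\infty ^{1-p}\le C_\ep \beta _p+\ep \, u*u .
$$
Put $h=\min (u,C_\ep \gamma _1*\beta _p)$. Then $h\in \ell ^p_{(v)}$,
$\nm h{\ell ^1}\le A$, and
$$
u\le S(u),\qquad \text{where}\quad S(c)=h+\ep \, \gamma _1*c*c .
$$
The map $S$ preserves order, and is a contraction of the set
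$\{ c\ge 0\, ;\, \nm c{\ell ^1}\le 2A\}$ into itself. Hence $u\le S^n(u)$
for all $n$, and $u$ is dominated by the fixed point of $S$. With the
Catalan numbers $\mathsf c_n\le 4^n$, this reads
\begin{equation}\label{Eq:Catalan}
u\le \sum _{n\ge 0}\mathsf c_n\ep ^n\, h*k^{*n},
\qquad k=\gamma _1*h\in \ell ^p_{(v)},\quad \nm k{\ell ^1}\le A^2 .
\end{equation}

It remains to make a standard spectral radius estimate. Choose $\delta >0$
with $4\ep (A^2+2\delta )<1$. Write $k=k_1+k_2$, where $k_1$ is the
restriction of $k$ to a ball of radius $R$ and
$\nm {k_2}{\ell ^p_{(v)}}\le \delta$. The sequence $k_1^{*m}$ is supported
in a ball of radius $Rm$, and its $\ell ^1$ norm is at most $A^{2m}$.
H\"older's inequality and the GRS condition give
$\nm {k_1^{*m}}{\ell ^p_{(v)}}\le C(A^2+\delta )^m$. Since $\ell ^p_{(v)}$ is
a convolution algebra,
$$
\nm {k^{*n}}{\ell ^p_{(v)}}^p
\le \sum _{m=0}^n\Big (C\binom nm(A^2+\delta )^m\delta ^{n-m}\Big )^p
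\le C^p(n+1)(A^2+2\delta )^{np}.
$$
Thus the series in \eqref{Eq:Catalan} converges in $\ell ^p_{(v)}$.
\end{proof}

In particular, for $p\le 1$, a function in $L^2$ belongs to $M^p$ exactly
when its Wigner distribution belongs to $L^p$. To see this, take
$\phi (x)=f(-x)$.

\section{Continuity of pseudo-differential operators}\label{sec5}

Next we remove normality from the continuity theorem in \cite{TPT}. For a
real $d\times d$ matrix $A$, let
$$
\op _A(\mathfrak a)f(x)=(2\pi )^{-d}\iint \mathfrak a(x-A(x-y),\xi )f(y)
e^{i\langle x-y,\xi \rangle}\, dyd\xi ,
$$
interpreted in the distribution sense. Let $\omega _0\in \PE (\rr {4d})$ and
$\omega _1,\omega _2\in \PE (\rr {2d})$ satisfy
\begin{equation}\label{Eq:Weights}
\frac {\omega _2(x,\xi )v_0(x-y,\xi -\eta )}{\omega _1(y,\eta )}
\lesssim \omega _0(x+A(y-x),\eta +A^*(\xi -\eta ),\xi -\eta ,y-x).
\end{equation}

We quote the following from the proof of that theorem, applied to the
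normal space $L^\infty _{(1/v_0)}$. If $r_0\le 1$ and
$\mathfrak a\in M^{\infty ,r_0}_{(\omega _0)}(\rr {2d})$, then
$\op _A(\mathfrak a)$ extends to $M^\infty _{(\omega _1/v_0)}$, and on this
space
\begin{equation}\label{Eq:Kernel}
|V_{\phi _0}(\op _A(\mathfrak a)f)|\, \omega _2
\lesssim (H/v_0)*(|V_{\phi _0}f|\, \omega _1).
\end{equation}
Here $H(y,\eta )=\sup _{x,\xi}|(V_\Psi \mathfrak a\cdot \omega _0)
(x,\xi ,\eta ,-y)|$, and $\Psi \in \Sigma _1(\rr {2d})\setminus 0$ depends
only on $A$.

\begin{thm}
Let $\B$ be any invariant QBF space on $\rr {2d}$ with respect to $r_0$ and
$v_0$, and assume \eqref{Eq:Weights}. Then
$$
\nm {\op _A(\mathfrak a)f}{M(\omega _2,\B)}
\lesssim \nm {\mathfrak a}{M^{\infty ,r_0}_{(\omega _0)}}
\nm f{M(\omega _1,\B)}
$$
for all $\mathfrak a\in M^{\infty ,r_0}_{(\omega _0)}(\rr {2d})$ and
$f\in M(\omega _1,\B)$.
\end{thm}

\begin{proof}
By \eqref{Eq:Emb}, $g=\op _A(\mathfrak a)f$ is defined. Let
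$k(j)=\sup _{j+2Q}H$. Theorem \ref{Thm:Main}, in dimension $2d$, gives
$$
\nm k{\ell ^{r_0}}\lesssim
\nm {V_\Psi \mathfrak a}{\W ^\infty (\omega _0,L^{\infty ,r_0})}
\asymp \nm {\mathfrak a}{M^{\infty ,r_0}_{(\omega _0)}}.
$$
By \eqref{Eq:Kernel}, $a_g\omega _2\lesssim (k/v_0)*(a_f\omega _1)$ on
$\zz {2d}$. Apply Lemma \ref{Lem:Basic} (3) in $E(1,\B)$, and then
\eqref{Eq:Gauss}.
\end{proof}

\section{Equivalence of norms for coorbit spaces}\label{sec6}

In this last section we show that the removal of normality does not depend
on the Euclidean structure.

Let $G$ be a second countable locally compact group with left Haar measure
$dy$. All neighbourhoods below are open, symmetric and relatively compact
neighbourhoods of the identity. Fix one of them, $\Omega$, and put
$M_\Omega F(x)=\sup _{x\Omega}|F|$. Let $w\ge 1$ be measurable and locally
bounded, with $w(xy)\le w(x)w(y)$. Let $\B$ be a solid quasi-Banach function
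space on $G$ with an $r_0$-norm, such that
$$
\nm {F(\cdot \, y)}\B \le w(y)\nm F\B .
$$
Lemma \ref{Lem:Basic} (1) holds for $\B$, with the same proof. Finally, let
$\rho$ be a strongly continuous unitary representation of $G$, which may be
projective and reducible. Let $g$ be a vector such that
$K(y)=(g,\rho (y)g)$ satisfies
\begin{equation}\label{Eq:Kcond}
K^\sharp w\in L^{r_0}(G),\qquad K^\sharp (y)=\sup _{\Omega y\Omega}|K|.
\end{equation}

\begin{thm}\label{Thm:Coorbit}
There is a constant $C$ such that
$$
\nm F\B \le \nm {M_\Omega F}\B \le C\nm F\B
$$
for every measurable $F$ on $G$ for which $F/w$ is bounded and
\begin{equation}\label{Eq:Repr}
F(x)=\int _GF(y)(\rho (y)g,\rho (x)g)\, dy,\qquad x\in G.
\end{equation}
\end{thm}

\begin{proof}
Only the second inequality needs proof. Choose neighbourhoods $P$ and $P_1$
with $P^2\subseteq \Omega$ and $P_1^2\subseteq P$. Take a maximal family
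$\{ y_i\}$ such that the sets $y_iP_1$ are disjoint. It is countable, and
the sets $y_iP$ cover $G$. For a neighbourhood $U\subseteq P$ put
$$
k_U(y)=\sup _{u\in U}|(\rho (y)g,\rho (u)g-g)|,\qquad
\kappa _i=|P|\sup _{Py_iP}k_U .
$$
For $y\in y_iP_1$ we have
$$
\kappa _i\le 2|P|\sup _{P^2y_iP}|K|\le 2|P|K^\sharp (y)
\quad \text{and}\quad w(y_i)\lesssim w(y).
$$
By \eqref{Eq:Kcond}, the numbers $(\kappa _iw(y_i))^{r_0}$ have a summable
majorant which is independent of $U$. By strong continuity, $k_U\to 0$
uniformly as $U$ shrinks to the identity. Hence
$\sum _i(\kappa _iw(y_i))^{r_0}\to 0$.

Substitute $xy$ for $y$ in \eqref{Eq:Repr}, at the points $xu$ and $x$.
Since $\rho (xy)$ and $\rho (x)\rho (y)$ differ by a unimodular factor, we
get
\begin{equation}\label{Eq:GroupOsc}
\big ||F(xu)|-|F(x)|\big |\le \int _G|F(xy)|k_U(y)\, dy,\qquad u\in U.
\end{equation}
The right-hand side is $\lesssim w(x)\sum _i\kappa _iw(y_i)$. Thus $|F|$ is
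continuous, and its maximal functions are measurable.

Now fix $U$ with $\sum _i(\kappa _iw(y_i))^{r_0}\le 2^{-r_0}$, and put
$$
TH(x)=\sum _i\kappa _iH(xy_i).
$$
Then $T$ has quasi-norm at most $\frac 12$ on $\B$, and also with respect to
the norm $\sup |H|/w$. For $z\in P$ and $u\in U$, \eqref{Eq:GroupOsc} at the
point $xz$ gives
$$
|F(xz)|\le |F(xzu)|+\int _G|F(xy)|k_U(z^{-1}y)\, dy
\le |F(xzu)|+T(M_PF)(x).
$$
Cover $P$ by finitely many sets $z_lU$. For each $z\in P$ we can choose
$u\in U$ so that $zu$ is one of the $z_l$. Therefore
$$
M_PF\le h+T(M_PF),\qquad h=\sum _l|F(\cdot \, z_l)|.
$$
Since $M_PF/w$ is bounded, $T^n(M_PF)\to 0$ pointwise. Iteration gives
$M_PF\le \sum _nT^nh$, and so
$$
\nm {M_PF}\B \lesssim \nm h\B \lesssim \nm F\B .
$$
Finally, $\Omega$ is covered by finitely many left translates of $P$. Hence
$M_\Omega F$ is bounded by a finite sum of right translates of $M_PF$.
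\end{proof}

\begin{rem}
In the setting of \cite{Ra,VV}, the transform $F=V_gf$ of an element $f$ of
the reservoir satisfies $|F|\lesssim w$ and the reproducing formula
\eqref{Eq:Repr}. The coorbit space is defined there by the condition
$M_\Omega V_gf\in \B$. For strongly continuous representations, Theorem
\ref{Thm:Coorbit} shows that the condition $V_gf\in \B$ defines the same
space, with an equivalent quasi-norm. This is classical for Banach spaces
\cite{FG}, and quasi-Banach cases are treated under extra assumptions in
\cite{Ra}. We are not aware of an earlier proof for general $G$ and $\B$.
\end{rem}

\appendix

\section{Two examples}\label{App}

We first show that Theorem \ref{Thm:Main} reaches modulation spaces which
are not covered by \cite{TPT}. The construction is a translation invariant
variant of Kalton's example of a lattice which is not $r$-convex for any
$r>0$ \cite{Ka}. It uses a covering argument familiar from the theory of
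pathological submeasures.

\begin{prop}\label{Prop:NonNormal}
For every $p\in (0,1)$ there is an invariant QBF space $\B$ with respect to
$p$ and $v_0=1$, such that $M(1,\B)$ does not coincide, with equivalent
quasi-norms, with any $M(\omega _1,\B _1)$ in which $\B _1$ is normal.
\end{prop}

\begin{proof}
Let $\Lambda =\{ 4^ke_1\, ;\, k\ge 1\} \subseteq \zz {2d}$. Choose disjoint
sets $\Lambda _n\subseteq \Lambda$ with $\binom {2n}n$ points, and label the
points of $\Lambda _n$ by the $n$-element subsets of $\{ 1,\dots ,2n\}$. Let
$\Lambda _{n,i}$ be the set of points whose label contains $i$. Define
$$
\nm F\B ^p=\inf \Big \{ \sum _mc_m^p\, ;\, c_m\ge 0,\
|F|\le \sum _mc_m\chi _{A_m}\ \text{a.e.}\Big \} ,
$$
where each $A_m$ has the form $X_m+\Lambda _{n_m,i_m}+Q$ with
$X_m\in \rr {2d}$. This quasi-norm is solid, translation invariant and
countably $p$-subadditive. It dominates the $L^\infty$ norm, and is finite
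on $\chi _Q$. Hence it defines an invariant QBF space. Put $E=E(1,\B)$, and
note that $\nm {\chi _{\Lambda _{n,i}}}E\le 1$.

We claim that $\nm {\chi _{\Lambda _n}}E\to \infty$. Suppose that
$\chi _{\Lambda _n+Q}\le \sum c_m\chi _{A_m}$, where $c_m$ decreases and
$\sum c_m^p\le K$. Then $c_m\le (K/m)^{1/p}$, so $\sum _{m>M}c_m<1$ for some
$M$ depending only on $K$ and $p$. Thus $A_1,\dots ,A_M$ cover
$\Lambda _n+Q$ up to a null set.

If $\lambda \in \Lambda _n$ and $\lambda +Q$ meets $A_m$, then
$\lambda -\mu \in X_m+2Q$ for some $\mu \in \Lambda _{n_m,i_m}$. The cube
$X_m+2Q$ contains at most one point of $\Lambda -\Lambda$, and a non-zero
difference $\lambda -\mu$ determines $\lambda$. So, for each $m$, with at
most one exception, such a $\lambda$ equals $\mu$ and has $i_m$ in its
label. At least $\binom {2n-M}n$ labels avoid $i_1,\dots ,i_M$. For $n>M$
this number exceeds $M$, which is impossible. Hence $n\le M$, and the claim
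follows.

For finite $A\subseteq \Lambda$ put
$f_A=\sum _{\lambda \in A}\rho (\lambda )\phi _0$. Since
$\Lambda \subseteq 4\mathbf Ze_1$ and $2\sum _{m\ge 1}e^{-4m^2}<1$, we have
$\chi _A\lesssim a_{f_A}\lesssim \gamma *\chi _A$, uniformly in $A$. If
$M(1,\B)=M(\omega _1,\B _1)$ with equivalent quasi-norms, then
\eqref{Eq:Gauss} and Lemma \ref{Lem:Basic} (3) give
$\nm {\chi _A}E\asymp \nm {\chi _A}{E_1}$, where $E_1=E(\omega _1,\B _1)$.
If $\B _1$ is normal of order $r$, then the identity
$\sum _i\chi _{\Lambda _{n,i}}^r=n\chi _{\Lambda _n}$ gives
$$
n\nm {\chi _{\Lambda _n}}{E_1}^r
\lesssim \sum _{i=1}^{2n}\nm {\chi _{\Lambda _{n,i}}}{E_1}^r\lesssim n .
$$
This contradicts the claim.
\end{proof}

The second example was used in Remark \ref{Rem:Apriori}. It is built by
successive corrections, in the spirit of Menshov's constructions for
trigonometric series.

\begin{prop}\label{Prop:Counter}
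For every $p\in (0,1)$ there are $\phi \in M^p(\rr d)\setminus 0$ and
$f\in \mathscr S'(\rr d)\setminus M^\infty (\rr d)$ such that $V_\phi f$ is
a function which belongs to $L^p(\rr {2d})$.
\end{prop}

\begin{proof}
Put $\tau _t=\phi _0(\cdot -te_1)$, $\vartheta (X)=(1+|X|)^{-1}$ and
$\nm F*=\nm {F\vartheta}{L^1}$. By a \emph{bump} we mean a function
$cV_{\tau _t}\tau _u$ with $c>0$. Its modulus is a Gaussian centred at
$((u-t)e_1,0)$. The Fej\'er kernel
$$
P_N(\theta )=\sum _{|k|<N}\alpha _ke^{-ik\theta},\qquad \alpha _k=1-|k|/N,
$$
is non-negative with mean value one. The mean value $\mu _N$ of $P_N^p$
tends to zero, since $p<1$.

We construct finite positive combinations $f_n$ and $\psi _n$ of the
$\tau _t$, functions $G_1,\dots ,G_n$, and a growing list of bumps
$B_1,\dots ,B_{l_n}$ with $l_n>n$, such that
\begin{equation}\label{Eq:Induction}
V_{\psi _n}f_n=\sum _{m\le n}G_m+\sum _{n<m\le l_n}B_m .
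\end{equation}
Start with $f_0=\psi _0=\phi _0$, $l_0=1$ and $B_1=V_{\phi _0}\phi _0$. At
step $n\ge 1$, write $B_n=cV_{\tau _t}\tau _u$, and set
$$
\psi _n=\psi _{n-1}+\delta \sum _{0<|k|<N}\tau _{t+kL},\qquad
f_n=f_{n-1}+\frac c\delta \sum _{0<|k|<N}\alpha _k\tau _{u+kL}.
$$
Expand $V_{\psi _n}f_n$. By \eqref{Eq:Cov}, the terms in which both factors
are new and have the same index $k$ add up, together with $B_n$, to
$$
G_n(x,\xi )=P_N(L\xi _1)B_n(x,\xi ).
$$
The other new terms are bumps, which we append to the list. Then
\eqref{Eq:Induction} holds. The number and the coefficients of the appended
bumps do not depend on $L$, while their centres tend to infinity with $L$.
By the Riemann-Lebesgue lemma,
$$
\nm {G_n}{L^p}^p\to \mu _N\nm {B_n}{L^p}^p
\quad \text{and}\quad \nm {G_n}*\to \nm {B_n}*
\quad \text{as}\quad L\to \infty .
$$
Choosing first $N\ge 2$ large, then $\delta$ small, and finally $L$ large,
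we can arrange that
\begin{gather*}
\nm {G_n}{L^p}^p\le 2^{-n},\qquad
\nm {\psi _n-\psi _{n-1}}{M^p}^p\le 2^{-n},\qquad c\alpha _1/\delta \ge n,
\\
\nm {G_n}*\le 2\nm {B_n}*,\qquad
\nm {V_{\phi _0}(f_n-f_{n-1})}*+\sum _{l_{n-1}<m\le l_n}\nm {B_m}*
\le 2^{-n}.
\end{gather*}

It follows that $\psi _n$ converges to some $\phi$ in $M^p$, and that $f_n$
converges to some $f$ in $M^1_{(\vartheta )}\subseteq \mathscr S'$. Both
$\sum \nm {B_m}*$ and $\sum \nm {G_m}*$ are finite. Passing to the limit in
$\mathscr S'$ in \eqref{Eq:Induction}, we find that $V_\phi f$ is the
function $\sum _mG_m$, which belongs to $L^1_{(\vartheta )}\cap L^p$.

All coefficients in the construction are positive. Hence
$(\phi ,\phi _0)\ge 1$, so $\phi \neq 0$. Likewise $(f,\tau _{u+L})\ge n$ for
the parameters of step $n$, so $f\notin M^\infty$.
\end{proof}

\end{document}
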